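\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\crefname{assumption}{Assumption}{Assumptions}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{A Switching System Analysis of Actor-Critic Algorithms:\\ When Are Two Timescales Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine whether the one-step actor-critic algorithm with lookup tables needs its actor to learn more slowly than its critic. It does. The textbook on-policy algorithm converges almost surely to the optimal value function when the ratio of actor to critic step-sizes tends to zero. For every constant ratio, however, there is a Markov decision process with exploring starts on which it cycles forever with high probability. We also show that a small change removes the requirement. If each state accumulates the critic step-sizes between its visits, then the algorithm converges almost surely to the optimal value function for any two Robbins--Monro step-size sequences, with no relation between them. No projection, regularization or forced exploration of actions is used. The analysis treats the algorithm as a switching system whose mode is the policy.
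\end{abstract}

\section{Introduction}
Actor-critic algorithms~\citep{barto1983,sutton2018} are among the oldest and most widely used methods of reinforcement learning. A critic estimates the value of the current policy by temporal difference (TD) learning, while an actor uses that estimate to change the policy. Each therefore works with a moving target. \citet{williams1993} showed that policy iteration can cycle when its evaluation and improvement steps are applied in an adversarial order. \citet{konda1999} obtained convergence by making the actor asymptotically slower than the critic, and this separation of timescales has been the basis of the theory since~\citep{konda2003,bhatnagar2009}.

In practice the two step-sizes are usually of the same order. Analyses of this single-timescale regime require their ratio to lie below a problem-dependent constant~\citep{olshevsky2023,chen2023}. \citet{bhatnagar2023} treat the opposite extreme of a much faster actor, with projected parameters and with state sampling that does not follow the policy. To our knowledge, it has remained open, even for lookup tables, whether a restriction on the ratio is needed by the algorithm or only by the proofs.

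In this paper, we answer this question with the method that~\citet{lee2019} introduced for Q-learning. They view the associated ODE (ordinary differential equation) as a switching system indexed by policies, and bound it by comparison systems that are stable under arbitrary switching. We apply this idea to the Bellman residual of the critic. The residual follows a positive switched linear system, in which the actor appears as a nonnegative input. Whether this system is harmless depends on whether the update frequencies of the critic switch together with the policy. Our main contributions are as follows:
\begin{enumerate}
\item We show that the textbook algorithm can fail. For every constant step-size ratio, we construct an MDP with exploring starts and a single decision state on which the policy cycles forever among five actions with high probability. The samples are on-policy and the step-sizes are diminishing.
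\item We give a balanced critic step-size, computed from the same on-policy episodes, under which the algorithm converges almost surely to the optimal value function. The actor may be slower, equally fast or faster than the critic, or may alternate among these regimes.
\item We prove that the unmodified algorithm converges almost surely to the optimal value function when the ratio is small enough. In particular, a ratio tending to zero works on every MDP with exploring starts, and no constant ratio does.
\end{enumerate}

Several recent works prove global optimality of tabular actor-critic methods. They use separated timescales with added exploration or regularization~\citep{wang2021,zhang2022}, or specific step-sizes with an exploration assumption~\citep{kumar2024}. The observation that policy improvement can only raise the Bellman residual appears in the analysis of optimistic policy iteration by~\citet{tsitsiklis2002}. Related monotonicity arguments are used by~\citet{baudin2022} for fictitious play and by~\citet{liu2025} for policy mirror descent with synchronous TD evaluation. Unequal update frequencies were recently shown to destabilize Monte Carlo control~\citep{oliviers2026,chen2026} and differential TD learning~\citep{antrobius2026}, and~\citet{oliviers2026} repair the former by rescaling step-sizes. Those counterexamples do not transfer to actor-critic: by \cref{rem:iid}, it converges under any fixed frequencies, however unequal. In our example the frequencies are driven by the policy itself, and the resulting cycle resembles the one that~\citet{shapley1964} found for fictitious play.

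\paragraph{Notation.} Vector inequalities are element-wise, $\one$ is the all-ones vector, $e_a$ is a basis vector, $\|\cdot\|$ is the maximum norm, and $v^-:=\max(-v,0)$. The letters $K$ and $\kappa$ denote large and small positive constants that may change from line to line. They do not depend on the iteration.

\section{Preliminaries}

\subsection{Markov decision problem}
We consider an episodic Markov decision process (MDP) with a finite set ${\cal S}$ of nonterminal states and finitely many actions at each state. Action $a$ in state $s$ yields a reward with mean $R(s,a)$ and absolute value at most $r_{\max}$. It leads to $s'\in{\cal S}$ with probability $P_a(s,s')$, and ends the episode with the remaining probability. The discount factor is $\gamma\in(0,1)$, and the terminal state has value zero. For a stationary policy $\pi$, let $P_\pi$ and $R_\pi$ be its substochastic transition matrix and its reward vector. Its value function is $V^\pi=(I-\gamma P_\pi)^{-1}R_\pi$, and $V^*=\max_\pi V^\pi$. Episodes start from a distribution $\mu$.

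\begin{assumption}\label{as:mdp}
We have $\mu_{\min}:=\min_s\mu(s)>0$, and every stationary policy ends the episode with probability one.
\end{assumption}

The second condition implies that there is $\varrho<1$ such that, from any state and under any history-dependent rule, the episode lasts more than $t$ further steps with probability at most $K\varrho^t$~\citep[Section~2.2]{bertsekas1996}. The undiscounted and discounted numbers of visits per episode are
\[
d_\pi^T:=\mu^T(I-P_\pi)^{-1},\qquad w_\pi^T:=\mu^T(I-\gamma P_\pi)^{-1}.
\]
Their entries lie in $[\mu_{\min},K]$. We write $D_\pi$ and $W_\pi$ for the operators that multiply the entries belonging to state $s$ by $d_\pi(s)$ and $w_\pi(s)$.

\subsection{Switching systems and comparison}
We use the linear case of the vector comparison principle~\citep{hirsch2006}. If $A$ has nonnegative off-diagonal entries, then $\dot x\ge Ax$, $\dot y=Ay$ and $x_0\ge y_0$ imply $x_t\ge y_t$. If the row sums of $A$ are also nonpositive, the flow is nonexpansive in the maximum norm. The next lemma is a perturbed discrete-time form of the row dominance argument in~\citet{lee2019}.

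\begin{lemma}\label{lem:switch}
Let $D$ be a diagonal matrix with entries in $(0,1]$, and let $P_k$ be arbitrary substochastic matrices. Suppose that $\alpha_k\in(0,1)$, $\sum_k\alpha_k=\infty$, and $\sum_k\xi_k$ converges. If
\[
u_{k+1}\ge u_k+\alpha_kD(\gamma P_k-I)u_k+\xi_k\quad\text{for all }k,
\]
then $u_k^-\to0$.
\end{lemma}
\begin{proof}
The matrix $M_k:=I+\alpha_kD(\gamma P_k-I)$ is nonnegative, with row sums at most $1-\kappa\alpha_k$. Hence $u_k\ge\ell_k$, where $\ell_0=u_0$ and $\ell_{k+1}=M_k\ell_k+\xi_k$ is the lower comparison system. With $t_k:=\sum_{j\ge k}\xi_j\to0$, we have
\[
\|\ell_{k+1}+t_{k+1}\|\le(1-\kappa\alpha_k)\|\ell_k+t_k\|+2\alpha_k\|t_k\|.
\]
Therefore $\ell_k\to0$.
\end{proof}

\subsection{ODE-based stochastic approximation}
Let ${\cal F}_k$ be the history before episode $k$.

\begin{definition}
A sequence of ${\cal F}_{k+1}$-measurable vectors $\xi_k$ is \emph{negligible} if $\sum_k\E\|\xi_k\|^2<\infty$ and $\sum_k\E\|\E[\xi_k|{\cal F}_k]\|<\infty$.
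\end{definition}

The sum of a negligible sequence converges almost surely, by the martingale convergence theorem. Negligible sequences are closed under addition and under multiplication by uniformly bounded ${\cal F}_k$-measurable matrices. We also use the following standard consequence of Gronwall's inequality~\citep[Chapter~2]{borkar2008}.

\begin{lemma}\label{lem:track}
Let $f$ be bounded and Lipschitz on a set that contains the iterates $X_{k+1}=X_k+\alpha_kf(X_k)+\xi_k$ and is invariant under $\dot X=f(X)$. Suppose that $\alpha_k\le\vartheta$ and $\|\sum_{j<k}\xi_j\|\le\vartheta$ for all $k$. Then for every $T$ there is $K_T$ such that $X_l$ is within $K_T\vartheta$ of the ODE solution started at $X_k$ and evaluated at time $\sum_{k\le j<l}\alpha_j$, whenever this time is at most $T$.
\end{lemma}

\section{Revisit Actor-Critic}
The actor is a table $\theta$, with the softmax policy $\pi_\theta(a|s)\propto e^{\theta(s,a)}$, and the critic is a table $V$. The standard version of \cref{alg} is the episodic one-step actor-critic of~\citet[Section~13.5]{sutton2018}. The balanced version changes only the step-size of the critic. Each state collects a credit $c(s)$ in every episode and spends it at its next visit. Since $1-c(s)$ is the product of $1-\alpha_j$ over the episodes since the last visit, one stored number per state suffices to compute the credit on demand.

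\begin{algorithm}[t]
\caption{One-Step Actor-Critic (standard and balanced)}\label{alg}
\begin{algorithmic}[1]
\State Initialize $\theta$ and $V$, and set $c=0$.
\For{episode $k=0,1,\ldots$}
\State \emph{Balanced only:} $c(s)\gets c(s)+\alpha_k(1-c(s))$ for all $s$
\State Sample $s\sim\mu$
\For{$t=0,1,\ldots$ until $s$ is terminal}
\State Sample $a\sim\pi_\theta(\cdot|s)$, observe $r$ and $s'$, and set $\Delta=r+\gamma V(s')-V(s)$
\State \emph{Standard:} $V(s)\gets V(s)+\alpha_k\Delta$
\State \emph{Balanced:} $V(s)\gets V(s)+c(s)\Delta$, then $c(s)\gets0$
\State $\theta(s,\cdot)\gets\theta(s,\cdot)+\beta_k\gamma^t\Delta\,(e_a-\pi_\theta(\cdot|s))$, then $s\gets s'$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\theta_k,V_k,\pi_k$ be the tables and the policy before episode $k$. The initial tables are deterministic.

\begin{assumption}\label{as:steps}
The step-sizes $\alpha_k\in(0,1)$ and $\beta_k>0$ are deterministic, with $\sum_k\alpha_k=\sum_k\beta_k=\infty$ and $\sum_k(\alpha_k^2+\beta_k^2)<\infty$.
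\end{assumption}

\begin{theorem}\label{thm:balanced}
Under \cref{as:mdp,as:steps}, the balanced algorithm satisfies $V_k\to V^*$ and $V^{\pi_k}\to V^*$ with probability one.
\end{theorem}

\begin{theorem}\label{thm:slow}
Under \cref{as:mdp,as:steps}, there is $\eta_0>0$, depending only on the MDP and on $\|V_0\|$, such that if $\limsup_k\beta_k/\alpha_k<\eta_0$, then the standard algorithm satisfies $V_k\to V^*$ and $V^{\pi_k}\to V^*$ with probability one.
\end{theorem}

\begin{theorem}\label{thm:cycle}
For every $\eta>0$ and $p<1$, there are an MDP satisfying \cref{as:mdp}, a state $s_*$ with five actions and $V^*(s_*)>0$, a nonempty open set of initial tables, and a number $\sigma_0>0$ with the following property. Suppose that \cref{as:steps} holds with $\beta_k=\eta\alpha_k$ and $\sum_k\alpha_k^2\le\sigma_0$. Then, with probability at least $p$, the standard algorithm started in this set satisfies
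\begin{enumerate}
\item $\pi_k(a|s_*)>0.99$ infinitely often, for each of the five actions $a$;
\item $V^{\pi_k}(s_*)<V^*(s_*)/10$ infinitely often.
\end{enumerate}
\end{theorem}

For example, \cref{thm:cycle} covers $\alpha_k=(k+k_0)^{-q}$ for every $q\in(1/2,1]$ and all large $k_0$.

\section{Convergence of Balanced Actor-Critic from Switching System Theory}

\subsection{Actor-critic as switched linear system}
This subsection applies to both versions. Let $Q_V(s,a):=R(s,a)+\gamma\sum_{s'}P_a(s,s')V(s')$. With $\pi=\pi_\theta$, define
\begin{align*}
b(\theta,V)&:=R_\pi+\gamma P_\pi V-V,\\
g(\theta,V)(s,a)&:=\pi(a|s)\Big(Q_V(s,a)-\sum_{a'}\pi(a'|s)Q_V(s,a')\Big).
\end{align*}
Thus $b$ is the Bellman residual, and $\partial b(s)/\partial\theta(s,a)=g(s,a)$. Each critic update is a convex combination, so $\|V\|\le M:=\max(\|V_0\|,r_{\max}/(1-\gamma))$ at all times.

For the standard version, put $\hat V_k:=V_k$ and $D_k:=D_{\pi_k}$. For the balanced version, let $\bar c_k$ and $c_k$ be the credits just before and just after line~3 of episode $k$, and put
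\[
\hat V_k(s):=V_k(s)+\bar c_k(s)\,b(\theta_k,V_k)(s),\qquad D_k:=I.
\]
In both cases, $b_k$ and $g_k$ denote $b$ and $g$ at $(\theta_k,\hat V_k)$, and $P_k:=P_{\pi_k}$, $W_k:=W_{\pi_k}$.

\begin{lemma}\label{lem:rec}
We have $\hat V_k-V_k\to0$ almost surely, and
\begin{equation}\label{eq:rec}
\hat V_{k+1}=\hat V_k+\alpha_kD_kb_k+\xi_k^V,\qquad \theta_{k+1}=\theta_k+\beta_kW_kg_k+\xi^\theta_k,
\end{equation}
where $\xi_k=(\xi_k^V,\xi_k^\theta)$ is negligible. For the standard version, $\E\|\xi_k\|^2$ and $\E\|\E[\xi_k|{\cal F}_k]\|$ are at most $K(\alpha_k+\beta_k)^2$.
\end{lemma}
\begin{proof}
Let $\varepsilon_k:=\alpha_k+\beta_k+\|c_k\|$, where $c_k=0$ in the standard version. The credit $c_k(s)$ is at most the sum of those $\alpha_j$, $j\le k$, for which none of the episodes $j,\ldots,k-1$ starts at $s$. Its $L^2$ norm is therefore at most $\sum_{j\le k}\alpha_j(1-\mu_{\min})^{(k-j)/2}$. Young's convolution inequality gives $\sum_k\E\varepsilon_k^2<\infty$. In particular, $c_k\to0$ and $\hat V_k-V_k\to0$.

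During the first $t$ steps of episode $k$, the tables move by at most $K\varepsilon_kt$. If they were frozen, the sums $\sum_t\Delta_te_{s_t}$ and $\sum_t\gamma^t\Delta_t(e_{a_t}-\pi_k(\cdot|s_t))$, with each term of the second placed at state $s_t$, would have conditional means $D_{\pi_k}b(\theta_k,V_k)$ and $W_kg(\theta_k,V_k)$. Couple the actual episode with the frozen one. They separate at step $t$ with probability at most $K\varepsilon_kt\varrho^t$, after which their expected remaining lengths are bounded. Before separation, their terms at step $t$ differ by at most $K\varepsilon_kt$. Hence the actual conditional means differ from the frozen ones by $O(\varepsilon_k)$. The episode length has bounded conditional moments, and $\|\hat V_k-V_k\|\le K\varepsilon_k$. This proves the claims for the actor and for the standard critic.

For the balanced critic, fix $s$ and write $b_k^\circ:=b(\theta_k,V_k)(s)$. Let $\iota$ indicate that episode $k$ visits $s$, and let $\Delta$ be the TD error at the first visit. Omitting the argument $s$, we have
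\[
\hat V_{k+1}-\hat V_k=\alpha_k(1-\bar c_k)b_k^\circ+c_k\iota(\Delta-b_k^\circ)+c_k(1-\iota)(b^\circ_{k+1}-b_k^\circ).
\]
The first term is $\alpha_kb_k(s)+O(\varepsilon_k^2)$. The other two are $O(\varepsilon_k)$, and their conditional means are $O(\varepsilon_k^2)$. For the second term, this holds because the mean of $\Delta$, given the past at the time of the visit, is the residual of the tables at that time.
\end{proof}

Let $H(\theta,V)$ have bounded first and second derivatives for bounded $V$. The increments of $(\theta_k,\hat V_k)$ are at most $K\varepsilon_k$ times the episode length. Taylor's theorem and \cref{lem:rec} thus show that the increment of $H$ along these iterates is its \emph{drift}
\[
{\cal D}_kH:=\alpha_k\nabla_VH^TD_kb_k+\beta_k\nabla_\theta H^TW_kg_k
\]
plus a negligible sequence. Put $G_k(s):=\sum_ag_k(s,a)^2\ge0$. The two drifts that we need are
\begin{align}
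{\cal D}_kb&=\alpha_k(\gamma P_k-I)D_kb_k+\beta_kW_kG_k,\label{eq:residual}\\
{\cal D}_kV^\pi&=\beta_k(I-\gamma P_k)^{-1}\big(W_kG_k+O(\|g_k\|\,\|b_k\|)\big).\label{eq:value}
\end{align}
To obtain~\eqref{eq:value}, differentiate $b(\theta,V^{\pi_\theta})=0$. The derivative of $V^\pi$ in a direction $\dot\theta$ is $(I-\gamma P_\pi)^{-1}$ applied to the vector $\sum_ag(\theta,V^\pi)(\cdot,a)\dot\theta(\cdot,a)$. Then use that $g$ is Lipschitz in $V$ and that
\begin{equation}\label{eq:gap}
V^\pi-V=(I-\gamma P_\pi)^{-1}b(\theta,V).
\end{equation}

Equation~\eqref{eq:residual} is a positive switched linear system with a nonnegative input. If $D_k\equiv D$, then $u_k=Db_k$ satisfies the hypothesis of \cref{lem:switch}, whatever the actor does. If $D_k$ depends on the policy, this change of variables is not available.

\subsection{Stability analysis}

\begin{proposition}\label{prop:converge}
Suppose that $D_k\equiv D$ in~\eqref{eq:rec}, with diagonal entries in $(0,1]$. Then, almost surely, $\hat V_k$ and $V^{\pi_k}$ converge to a common limit.
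\end{proposition}
\begin{proof}
By~\eqref{eq:residual} and \cref{lem:switch}, $b_k^-\to0$. Fix a positive vector $v$ and $\epsilon\in(0,1)$, and define
\[
\Phi:=v^T(V+\epsilon b),\qquad U:=v^TV^\pi,\qquad \Xi:=U-\Phi=v^T\big((I-\gamma P_\pi)^{-1}-\epsilon I\big)b.
\]
The row vector in the last expression is bounded and at least $(1-\epsilon)v^T$. The same is true of $v^T(I+\epsilon(\gamma P_k-I))$. Together with~\eqref{eq:residual} and~\eqref{eq:value}, this gives
\begin{gather}
\kappa\|b_k\|-o(1)\le\Xi_k\le K\|b_k\|,\label{eq:Xi}\\
{\cal D}_k\Phi\ge\alpha_k\big(\kappa\|b_k\|-o(1)\big),\qquad
{\cal D}_kU\ge\beta_k\|g_k\|\big(\kappa\|g_k\|-K\|b_k\|\big).\label{eq:two}
\end{gather}
So $\Phi$ increases when the residual is large, and $U$ increases when it is small compared with $g_k$. We join the two functions in a way that does not involve the step-sizes.

Regard $b$, $g$ and $\Phi$ as continuous functions of $(\pi,V)$ on a compact set that includes the deterministic policies. If $b=0$ and $g=0$, then $Q_V(s,a)=V(s)$ whenever $\pi(a|s)>0$, so $V$ is the value function of a deterministic policy. Hence $\Phi$ takes finitely many values at such points.

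Suppose that $\Phi_k$ does not converge. Choose a nondegenerate closed interval ${\cal I}$ strictly between $\liminf\Phi_k$ and $\limsup\Phi_k$ that avoids those values. By compactness, there is $g_0>0$ such that $\Phi\in{\cal I}$ and $\|b\|\le g_0$ imply $\|g\|\ge g_0$. For each rational $\zeta>0$, fix a smooth function $\psi$ with $0\le\psi'\le1$, with $\psi(x)=x$ for $x\le\zeta$, and with $\psi$ constant for $x\ge2\zeta$. Let $L:=\Phi+\psi(\Xi)$. Then $|L_k-\Phi_k|\le2\zeta$ for large $k$, and
\[
{\cal D}_kL=\psi'(\Xi_k)\,{\cal D}_kU+(1-\psi'(\Xi_k))\,{\cal D}_k\Phi .
\]
Take $\zeta$ small and $k$ large, and suppose that $L_k$ lies in the middle third of ${\cal I}$, so that $\Phi_k\in{\cal I}$. If $\psi'(\Xi_k)>0$, then $\|b_k\|\le K\zeta$ by~\eqref{eq:Xi}. Hence $\|g_k\|\ge g_0$, and ${\cal D}_kU\ge0$ by~\eqref{eq:two}. If $\psi'(\Xi_k)<1$, then $\|b_k\|\ge\zeta/K$, and ${\cal D}_k\Phi\ge0$. In all cases ${\cal D}_kL\ge0$.

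The increments of $L_k$ tend to zero and differ from the drift by the terms of a convergent series. Therefore $L_k$ crosses the middle third of ${\cal I}$ downward only finitely often. This contradicts the choice of ${\cal I}$, so $\Phi_k$ converges.

Applying this to two values of $\epsilon$ and to a basis of positive vectors $v$, we find that $\hat V_k$ and $b_k$ converge. The limit of $b_k$ is zero, by~\eqref{eq:rec} and $\sum_k\alpha_k=\infty$. The claim now follows from~\eqref{eq:gap}.
\end{proof}

\subsection{Proof of convergence}
It remains to exclude a suboptimal limit. As in the analysis of exact policy gradient by~\citet{agarwal2021}, we use that the sum of the parameters at each state is conserved.

\begin{lemma}\label{lem:optimal}
In either version, almost surely on the event that $\hat V_k$ and $V^{\pi_k}$ converge to a common limit $V_\infty$, we have $V_\infty=V^*$.
\end{lemma}
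\begin{proof}
On this event $b_k\to0$, so $A_k(s,a):=g_k(s,a)/\pi_k(a|s)$ converges to $Q_{V_\infty}(s,a)-V_\infty(s)$. Suppose that this limit is positive at $(s,a^+)$. Remove the noise by setting $\tilde\theta_k:=\theta_k-\sum_{j<k}\xi_j^\theta$, so that $\tilde\theta_k-\theta_k$ is bounded. Put $y_k(a):=e^{-\tilde\theta_k(s,a)}$ and $Z_k:=\sum_ae^{\tilde\theta_k(s,a)}$. Then $y_k(a)\pi_k(a|s)Z_k$ stays between two positive constants, which depend on the sample path, and
\[
y_{k+1}(a)=y_k(a)\exp\big(-\beta_kw_{\pi_k}(s)\pi_k(a|s)A_k(s,a)\big).
\]
For large $k$, it follows that
\[
y_{k+1}(a^+)-y_k(a^+)\le-\kappa\beta_k/Z_k,\qquad |y_{k+1}(a)-y_k(a)|\le K\beta_k/Z_k\quad\text{for all }a.
\]
The first inequality gives $\sum_k\beta_k/Z_k<\infty$. The second then shows that every $\tilde\theta_k(s,a)$ is bounded below. Since $\sum_ag_k(s,a)=0$, the sum $\sum_a\tilde\theta_k(s,a)$ is constant. Hence $Z_k$ is bounded and $\sum_k\beta_k<\infty$, which is a contradiction.

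Thus $V_\infty(s)\ge\max_aQ_{V_\infty}(s,a)$ for all $s$, which implies $V_\infty\ge V^*$. Also $V_\infty=\lim_kV^{\pi_k}\le V^*$.
\end{proof}

\begin{proof}[Proof of \cref{thm:balanced}]
Combine \cref{lem:rec}, \cref{prop:converge} with $D=I$, and \cref{lem:optimal}.
\end{proof}

\begin{remark}\label{rem:iid}
Suppose that the standard algorithm makes one transition per iteration, from a state drawn independently from $\mu$. Then~\eqref{eq:rec} holds with $D_k=W_k=\operatorname{diag}(\mu)$. The same proof gives convergence to $V^*$ for all step-sizes in \cref{as:steps}.
\end{remark}

\section{Convergence of Standard Actor-Critic with a Slow Actor}
When $D_k$ switches, we use a quadratic Lyapunov function for the critic, as is usual in single-timescale analyses. \cref{lem:optimal} then turns convergence into optimality.

\begin{proof}[Proof of \cref{thm:slow}]
Let $E:=V-V^\pi$, so that $b=-(I-\gamma P_\pi)E$. Since $d_\pi^TP_\pi\le d_\pi^T$, the matrix $P_\pi$ is nonexpansive in the $d_\pi$-weighted Euclidean norm~\citep{tsitsiklis1997}. Hence $E^TD_\pi b\le-(1-\gamma)\mu_{\min}\|E\|_2^2$. For $H:=\one^TV^\pi-\|E\|_2^2$, this and~\eqref{eq:value} give
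\[
{\cal D}_kH\ge\beta_k\big(\mu_{\min}\|g_k\|_2^2-K_1\|g_k\|_2\|E_k\|_2\big)+2(1-\gamma)\mu_{\min}\alpha_k\|E_k\|_2^2,
\]
where $K_1>0$ depends only on the MDP and on $M$. Let $\eta_0:=2(1-\gamma)\mu_{\min}^2/K_1^2$. When $\beta_k\le\eta_0\alpha_k$, Young's inequality yields
\[
{\cal D}_kH\ge\tfrac12\mu_{\min}\beta_k\|g_k\|_2^2+(1-\gamma)\mu_{\min}\alpha_k\|E_k\|_2^2 .
\]
Since $H$ is bounded, $H_k$ converges and $\sum_k(\beta_k\|g_k\|^2+\alpha_k\|E_k\|^2)<\infty$ almost surely. By the Cauchy--Schwarz inequality, the drift~\eqref{eq:value} is absolutely summable, so $V^{\pi_k}$ converges. Then $\|E_k\|_2^2$ converges too, and its limit is zero because $\sum_k\alpha_k=\infty$. \cref{lem:optimal} completes the proof.
\end{proof}

\section{Nonconvergence of Standard Actor-Critic with a Single Timescale}
The example has one decision state, whose actions lead into a chain of blocks of states. Each action also triggers visits to selected blocks late in the episode. These visits drive the critic but hardly affect the actor, because of the factor $\gamma^t$. The current action therefore determines which critic entries are refreshed and which stay out of date. We arrange this so that each action eventually looks worse than the next one.

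\subsection{Construction}
There are five parameters $h,\zeta,N,\omega,\delta$, chosen in this order. The integer $N$ is large and the others are small and positive. Only $h,N,\omega$ enter the MDP.

\begin{example}\label{ex}
There are blocks $0,\ldots,7$. Block $0$ is $\{s_*\}$, so $n_0=1$, and block $j\ge1$ has $n_j=N^{2(7-j)}$ states. The parent of block $j$ is $p(j)=j-1$ for $1\le j\le6$, and $p(7)=0$. There are also waiting states $o_1,\ldots,o_5$. Every state other than $s_*$ has one action, with reward zero. Moving to a block means moving to a uniformly chosen state in it.
\begin{enumerate}
\item A state in block $j\ge1$ moves to block $p(j)$.
\item Action $m\in\{1,\ldots,5\}$ at $s_*$ has reward $\rho_m$. It moves to block $j(m)$ with probability $\lambda_m$, and otherwise to $o_m$. These data and the sets ${\cal R}_m$ are listed in \cref{tab}.
\item Let $J_{mj}:=Nn_j/(1-\lambda_m)$ for $j\in{\cal R}_m$, let $J_{5,7}:=8\chi$ with $\chi:=95/486$, and let $J_{mj}:=0$ otherwise. The state $o_m$ is left with probability $\omega^3$ per step. On leaving, the process moves to block $j$ with probability $J_{mj}/(\omega+\sum_iJ_{mi})$, and otherwise terminates.
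\item The discount factor is $\gamma=1-\omega$. An episode starts at $s_*$ with probability $1-\omega$, and otherwise at a uniformly chosen state.
\end{enumerate}
\end{example}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc|l|l}
$m$&$\rho_m$&$\lambda_m$&$j(m)$&${\cal R}_m$&$x^m=(x_0,\ldots,x_7)$\\\hline
1&$30h$&$1-30h$&7&$\{0,1,3,5,7\}$&$(1,1,0,0,1,1,0,1)$\\
2&$\frac12-h$&$\frac12+286h$&5&$\{0,6\}$&$(1+285h,1,0,0,1,1,1,1)$\\
3&$\frac12$&$\frac34$&6&$\{0,4,5,6,7\}$&$(\frac12,1,0,0,0,0,0,\frac12)$\\
4&$-h$&$\frac34+h$&1&$\{0,2,3\}$&$(\frac34,1,1,1,0,0,0,\frac12)$\\
5&$0$&$\frac78$&2&$\{0,1,2,4\}$&$(0,0,0,1,1,0,0,\frac12)$
\end{tabular}
\caption{The actions, the blocks ${\cal R}_m$ that they refresh, and the resulting critic values $x^m$.}\label{tab}
\end{table}

\cref{as:mdp} holds. We first study a switching system, and show in \cref{sec:proof} that it is a limit of the ODE of the algorithm on this MDP.

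\subsection{The switching system}
Under the fixed action $m$, let $\nu_m(i,j)$ be the expected number of visits to block $j$, starting in block $i$, before $o_m$ is reached. Define the rates
\[
r_{mj}:=\frac{1-\lambda_m}{n_j}\sum_iJ_{mi}\,\nu_m(i,j).
\]
Suppose that $i\in{\cal R}_m$, $j\notin{\cal R}_m$ and $\nu_m(i,j)>0$. By \cref{tab}, the only possibilities are $(i,j)\in\{(3,2),(5,4),(5,2)\}$ for $m=1$; $1\le j\le5$ for $m=2$; $1\le j\le3$ for $m=3$; $j=1$ for $m=4$; and $(i,j)=(4,3)$ for $m=5$. In every case $n_j\ge N^2n_i$. Under action $5$, block $7$ is reached from no other block and leads only to blocks in ${\cal R}_5$. Therefore
\begin{equation}\label{eq:rates}
r_{mj}\ge N\ \ (j\in{\cal R}_m),\qquad r_{5,7}=\chi,\qquad r_{mj}\le K/N\ \ \text{otherwise}.
\end{equation}
Under action $5$, every visit to block $2$ is followed by a visit to $s_*$, so also $r_{5,0}\ge n_2r_{5,2}\ge8r_{5,2}$.

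The state of the switching system is $(z,x)$. Here $x\in\R^8$ represents the critic on the blocks, and $z\in\R^5/\R\one$ represents the actor. Put
\[
Q_m(x):=\rho_m+\lambda_mx_{j(m)},\qquad y:=(\max_mz_m)\one-z,\qquad S(y):=\sum_m\prod_{a\ne m}y_a .
\]
We say that the \emph{mode} is $m$ when $y_m$ is the only zero entry of $y$. A \emph{solution} is a Lipschitz path that satisfies $\dot z=Q(x)$ and, in mode $m$,
\begin{equation}\label{eq:sw}
\dot x_0=S(y)\,r_{m0}\,(Q_m(x)-x_0),\qquad \dot x_j=S(y)\,r_{mj}\,(x_{p(j)}-x_j)\quad(j\ge1).
\end{equation}
In mode $m$, we have $\dot y_a=Q_m-Q_a$.

\subsection{Stability analysis}
We begin with the \emph{ideal system}, which formally corresponds to $N=\infty$. Its modes run in the cyclic order $1,\ldots,5$, and mode $m$ ends when $y_{m+1}$ reaches zero, with indices modulo five. In mode $m$ we set $x=x^m$, except that in mode $5$ the entry $x_7$ starts at $1/2$ and obeys $\dot x_7=-\chi S(y)x_7$. The vector $Q(x)$ is then
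\begin{equation}\label{eq:Q}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\text{mode}&Q_1&Q_2&Q_3&Q_4&Q_5\\\hline
1&1&1+285h&\frac12&\frac34&0\\
2&1&1+285h&\frac54&\frac34&0\\
3&\frac12+15h&\frac12-h&\frac12&\frac34&0\\
4&\frac12+15h&\frac12-h&\frac12&\frac34&\frac78\\
5&\frac12+15h-\varphi&\frac12-h&\frac12&-h&0
\end{array}
\end{equation}
where $\varphi:=(1-30h)(\frac12-x_7)$. In mode $1$, we use the linear coordinates $(t_0,t_1,t_2,e)$ defined by
\[
y=\Big(0,\ \ 285h(t_1-e),\ \ (\tfrac14-285h)t_2-\tfrac12(t_1-e),\ \ ht_0+\tfrac14e,\ \ e\Big).
\]
In this mode $\dot e=1$ and $t:=(t_0,t_1,t_2)$ is constant. So $e$ is the time spent in the mode, and $t_1$ and $t_2$ are the durations of modes $1$ and $2$.

\begin{lemma}\label{lem:ideal}
There is a compact neighborhood ${\cal U}$ of $(6,\frac13,\frac23)$ such that the following holds for all small $h$. From $t\in{\cal U}$ and $e\in[0.1,0.2]$, the ideal system runs through all five modes and reaches $e=0.15$ in mode $1$ before time $29$, with $t$ in the interior of ${\cal U}$. At each switch exactly two entries of $y$ vanish, and between switches exactly one does.
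\end{lemma}
\begin{proof}
Take $t$ near $(6,\frac13,\frac23)$, and let $T:=t_1+t_2$. We read the slopes of $y$ from~\eqref{eq:Q}.

At the end of mode $2$, we have $y_1=285ht_2$, $y_4=T/4+O(h)$ and $y_5=T+O(h)$. Mode $3$ therefore lasts $t_3=T+O(h)$. At its end, $y_1=h(285t_2-15t_3)>0$, $y_2=ht_3$ and $y_5=3T/2+O(h)$. Mode $4$ lasts $t_4=12T+O(h)$, and at its end $y_1,y_2,y_3$ all equal $3T+O(h)$.

At time $\tau$ into mode $5$, we have $y_4=h\tau$, while $y_1,y_2,y_3$ equal $3T-\tau/2+O(h)$. This mode thus lasts $t_5=6T+O(h)$. Moreover, $S(y)=h\tau(6T-\tau)^3/8+O(h^2)$ and $\varphi(\tau)=\frac\chi2\int_0^\tau S+O(h^2)$. Hence
\[
\int_0^{t_5}\varphi=\frac{\chi h}{16}\int_0^{6T}\tau(6T-\tau)^4\,d\tau+O(h^2)=\frac{\chi h(6T)^6}{480}+O(h^2)=19hT^6+O(h^2).
\]
In modes $3,4,5$, the slope of $y_2-y_1$ is $16h$. In modes $4,5$, the slope of $y_3-y_1$ is $15h$. In mode $5$, both slopes are reduced by $\varphi$. Since $t_3+t_4+t_5=19T+O(h)$, at the time when $y_1$ reaches zero we have
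\[
y_2=h(304T-19T^6-285t_2)+O(h^2),\qquad y_3=h(285T-19T^6-285t_2)+O(h^2).
\]
These are close to $95h$ and $76h$. As $y_2$ and $y_3$ decrease in mode $5$, they are positive throughout it. This verifies the order of the switches.

The new coordinates are $t'=\Psi(t)+O(h)$, where
\[
\Psi(t)=(6T,\ u,\ 2u),\qquad u:=\frac{16T-T^6}{15}-t_2 .
\]
The point $(6,\frac13,\frac23)$ is fixed by $\Psi$. There $du=\frac23dt_1-\frac13dt_2$, which vanishes when $dt_2=2\,dt_1$. So the Jacobian is nilpotent, and its norm is less than $1/2$ for a suitable choice of norm. Let ${\cal U}$ be a small closed ball in this norm. The period is close to $20$.
\end{proof}

Fix such an $h\le10^{-4}$. Let ${\cal K}$ be the compact set of pairs $(z,x)$ with
\[
t\in{\cal U},\qquad e\in[0.1,0.2],\qquad |x_j-x_j^1|\le\zeta\ \ (j\ne6),\qquad |x_6|\le2\zeta .
\]

\begin{proposition}\label{prop:trap}
There are $\zeta$ and $N$ such that every solution of the switching system that starts in ${\cal K}$ visits all five modes and then enters the interior of ${\cal K}$ before time $30$.
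\end{proposition}
\begin{proof}
Write $o(1)$ for terms that vanish as $N\to\infty$, uniformly over solutions. We show, one mode at a time, that $z$ stays within $O(\zeta)+o(1)$ of the ideal path and switches in the same order.

\emph{Dynamics within a mode.} In the time variable $\sigma=\int S(y)$, the system~\eqref{eq:sw} is affine, order preserving and nonexpansive. Suppose that mode $m$ begins with $x$ within $O(\zeta)+o(1)$ of its ideal value at the end of mode $m-1$. Let $\tilde x$ start from that ideal value and solve~\eqref{eq:sw} with the rates of size $K/N$ in~\eqref{eq:rates} set to zero. Then $\|x-\tilde x\|=O(\zeta)+o(1)$ throughout the mode.

The coupling matrix among the blocks in ${\cal R}_m$ is nonnegative. It is either acyclic or has one cycle, of gain $\lambda_m<1$. Hence it maps some positive vector $v$, independent of $N$, below $(1-\kappa)v$. By comparison with multiples of $e^{-\kappa N\sigma}v$, the entries in ${\cal R}_m$ approach their equilibrium at rate $\kappa N$. By \cref{tab}, the equilibrium of $\tilde x$ on ${\cal R}_m$ is $x^m$. The remaining entries already agree with $x^m$, except for $\tilde x_7$ in mode $5$, which affects no other entry and follows $\tilde x_0$ at rate $\chi$.

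\emph{No return to the previous mode.} We claim that $Q_m(\tilde x)-Q_{m-1}(\tilde x)\ge h$ throughout mode $m$.
\begin{enumerate}
\item For $m=1$, we have $\tilde x_2=0$, and $\tilde x_0,\tilde x_7$ remain nonnegative. The difference is at least $30h$.
\item For $m=2$, we have $\tilde x_5=\tilde x_7=1$. The difference is $285h$.
\item For $m=3$, we have $\tilde x_3=0$, and the inequalities $0\le\tilde x_4\le\tilde x_5\le\tilde x_6$ are preserved. The difference is $h+\frac34\tilde x_6-(\frac12+286h)\tilde x_5\ge h$.
\item For $m=4$, we have $\tilde x_1=1$ and $\tilde x_6=0$. The difference is $\frac14$.
\item For $m=5$, the vector $(\tilde x_0,\tilde x_1,\tilde x_2)$ starts at $(\frac34,1,1)$ and stays nonnegative. The inequalities $\tilde x_0\le\tilde x_2$ and $\tilde x_1\le\tilde x_2$ are preserved. Indeed, when $\tilde x_0=\tilde x_2$, the $\sigma$-derivative of $\tilde x_2-\tilde x_0$ is at least $(r_{5,0}/8-r_{5,2})\tilde x_2\ge0$. When $\tilde x_1=\tilde x_2$, that of $\tilde x_2-\tilde x_1$ is $r_{5,1}(\tilde x_1-\tilde x_0)\ge0$. The difference is $h+\frac78\tilde x_2-(\frac34+h)\tilde x_1\ge h$.
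\end{enumerate}
For small $\zeta$ and large $N$, it follows that $Q_m(x)-Q_{m-1}(x)>h/2$ at the switching instant and during the mode. Since $\dot z=Q(x)$ and $x$ is continuous, the solution enters mode $m$ at once, and $y_{m-1}\ge h\tau/2$ at time $\tau$ into the mode.

By \cref{lem:ideal}, the other three entries of $y$ are bounded away from zero at the switch. Thus $\sigma\ge\kappa\tau^2$ for small $\tau$, and the transient of $x$ lasts only time $o(1)$. After it, the entries in ${\cal R}_m$ are within $O(\zeta)+o(1)$ of their ideal values. Integrating $\dot z=Q(x)$, and using Gronwall's inequality for $x_7$ in mode $5$, we find that $z$ and $x$ follow the ideal path to the same accuracy. The next entry of $y$ reaches zero with a slope bounded away from zero, so the next switch is the ideal one, up to $O(\zeta)+o(1)$. The initial part of mode $1$ is treated in the same way, starting from $x^1$. This completes the induction.

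\emph{Return to ${\cal K}$.} By \cref{lem:ideal}, for small $\zeta$ and large $N$ the solution reaches $e=0.15$ with $t$ in the interior of ${\cal U}$. Let $a$ be the initial value of $x_2$, so that $|a|\le\zeta$. Up to $o(1)$, the successive modes have these effects:
\begin{itemize}
\item mode $1$ sets $x_1=1$ and $x_3=a$;
\item mode $2$ changes only $x_0$ and $x_6$;
\item mode $3$ sets $x_4=x_5=x_6=a$;
\item mode $4$ sets $x_2=x_3=1$;
\item mode $5$ sets $x_2=0$ and $x_4=1$;
\item the next mode $1$ sets $x_0=x_1=x_5=x_7=1$ and $x_3=0$.
\end{itemize}
At the return, therefore, $x_j=x^1_j+o(1)$ for $j\ne6$, and $x_6=a+o(1)$. For large $N$, this point is in the interior of ${\cal K}$.
\end{proof}

\subsection{Proof of nonconvergence}\label{sec:proof}
Fix $\zeta$ and $N$ as in \cref{prop:trap}. By~\eqref{eq:rec}, the ODE of the standard algorithm with ratio $\eta$ is
\begin{equation}\label{eq:ode}
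\dot V=D_\pi b(\theta,V),\qquad\dot\theta=\eta W_\pi g(\theta,V).
\end{equation}
Only $\theta(s_*,\cdot)$ moves, and we consider it modulo constants. We abbreviate $\pi(m|s_*)$ to $\pi_m$, and define the open sets
\[
{\cal O}_m:=\{\pi_m>0.99\}\quad(1\le m\le5),\qquad {\cal O}_6:=\{V^\pi(s_*)<V^*(s_*)/10\}.
\]

\begin{proposition}\label{prop:ode}
For suitable $\omega$ and $\delta$, and with $\eta=1/(\omega\delta)$, we have $V^*(s_*)>0$, and there is a nonempty compact set $\hat{\cal K}$ with the following property. Every solution of~\eqref{eq:ode} that starts in $\hat{\cal K}$ visits each of ${\cal O}_1,\ldots,{\cal O}_6$ and then enters the interior of $\hat{\cal K}$.
\end{proposition}
\begin{proof}
\emph{Coordinates.} Let $y^\delta$ be the positive multiple of $e^{-\theta(s_*,\cdot)}$ with $\prod_my_m^\delta=\delta$, and let $z:=-y^\delta$ modulo $\R\one$. This is a homeomorphism between the actors and $\R^5/\R\one$. Since $\min_my_m^\delta\le\delta^{1/5}$, we have $\|y^\delta-y\|\le\delta^{1/5}$. Let $x_j$ be the average of $V$ over block $j$. Define $\hat{\cal K}$ by the conditions
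\[
(z,x)\in{\cal K},\qquad |V(o_m)|\le\omega,\qquad |V(s)-x_j|\le\omega\ \ \text{for $s$ in block }j.
\]
All states of a block have the same visit rate and the same transition law. So the deviations $V(s)-x_j$ decay at a positive rate, and the block averages and the values $V(o_m)$ obey closed equations. Because $|\rho_m|\le2(1-\lambda_m)$, the region $\|x\|\le3$, $|V(o_m)|\le\omega$ is invariant for small $\omega$. In this region, $V(o_m)$ moves at a positive rate toward a target of absolute value at most $3\omega^3/(1-\gamma)\le\omega/2$. The last two conditions in the definition of $\hat{\cal K}$ are thus strict at all positive times. It remains to follow $(z,x)$.

\emph{Time change.} Write $w:=w_\pi(s_*)\ge1-\omega$, and let $f_j$ be the sum of $d_\pi$ over block $j$. Note that $\pi_m=\delta/(y_m^\delta S(y^\delta))$. Introduce the time $\tau$, which runs at speed $\eta w\delta/S(y^\delta)$. With a prime denoting $d/d\tau$, equation~\eqref{eq:ode} gives $z'=Q_V(s_*,\cdot)$ modulo $\R\one$, and
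\[
x_0'=S(y^\delta)\frac{\omega f_0}{w}\Big(\sum_m\pi_mQ_V(s_*,m)-x_0\Big),\qquad
x_j'=S(y^\delta)\frac{\omega f_j}{n_jw}\,(\gamma x_{p(j)}-x_j).
\]
Here $Q_V(s_*,m)=Q_m(x)+O(\omega)$.

\emph{The limit $\omega\to0$.} Under any policy, an episode contains $O(1/\omega)$ waiting periods on average, and a bounded expected number of block visits between two of them. So $\omega f_j$ is bounded uniformly. Under the fixed action $m$, the expected number of moves from a waiting state to block $i$ is $J_{mi}/\omega+O(1)$. The expected discount factor over a waiting period is at most $\omega^2$. Consequently, under that action,
\[
w\to\frac1{1-\lambda_m},\qquad \frac{\omega f_j}{n_jw}\to r_{mj}.
\]
For each $\omega$, choose $\delta\le\omega^{10}$ so small that $\pi_m\ge1-4\delta^{1/5}/\omega$ forces every $\omega f_j/(n_jw)$ to be within $\omega$ of its value under action $m$. The inequality on $\pi_m$ holds whenever $y_a\ge\omega$ for all $a\ne m$, because then $\pi_a\le y_m^\delta/y_a^\delta\le\delta^{1/5}/\omega$. Finally, uniformly in $\pi$,
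\[
V^\pi(s_*)\to\frac{\sum_m\pi_m\rho_m}{1-\sum_m\pi_m\lambda_m}.
\]
This limit is $2$ for action $3$ and $0$ for action $5$.

Suppose that the proposition fails along a sequence $\omega\to0$, and choose a violating solution for each term. These solutions are uniformly bounded and uniformly Lipschitz on $0\le\tau\le30$. A subsequence converges uniformly. By the limits above, its limit is a solution of the switching system that starts in ${\cal K}$. By \cref{prop:trap}, the limit visits every mode and then enters the interior of ${\cal K}$. At a time when the limit is in mode $m$, we have $\pi_m\to1$. Hence, for small $\omega$, the approximating solution visits ${\cal O}_1,\ldots,{\cal O}_6$ and then enters the interior of $\hat{\cal K}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:cycle}]
First let $\eta=1/(\omega\delta)$, and take the interior of $\hat{\cal K}$ as the set of initial tables. By compactness and continuous dependence on initial conditions, the visits in \cref{prop:ode} occur before a common time $T$ and with a common margin $\vartheta_0>0$. That is, a ball of radius $\vartheta_0$ around each visited point lies in the corresponding set.

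The vector field of~\eqref{eq:ode} is bounded and Lipschitz on the invariant set $\|V\|\le M$. By \cref{lem:rec} and the inequalities of Doob and Markov,
\[
\mathbb P\Big[\sup_k\Big\|\sum_{j<k}\xi_j\Big\|>\vartheta\Big]\le K(\vartheta^{-1}+\vartheta^{-2})\sum_k\alpha_k^2 .
\]
Choose $\vartheta$ small compared with $\vartheta_0$. Then choose $\sigma_0\le\vartheta^2$ so that this probability is at most $1-p$. Outside this event, \cref{lem:track} shows that whenever an iterate lies in $\hat{\cal K}$, later iterates visit each of ${\cal O}_1,\ldots,{\cal O}_6$ and then return to $\hat{\cal K}$. By induction, each set is visited infinitely often.

For a general $\eta>0$, multiply the rewards and the initial critic by $1/(\eta\omega\delta)$. This multiplies all values and TD errors by the same factor. The actor with ratio $\eta$ in the new MDP then has exactly the law of the actor with ratio $1/(\omega\delta)$ in the old one.
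\end{proof}

\section{Conclusion}
In this paper, we used switching system models to decide when tabular actor-critic needs two timescales. The textbook algorithm converges to the optimal value function on every MDP with exploring starts if the step-size ratio tends to zero, and no constant ratio has this guarantee. The obstruction is that the policy changes how often each critic entry is updated. Once this dependence is removed, the Bellman residual has a lower comparison system that is stable under arbitrary switching, and the two step-sizes can be chosen independently.

Our counterexample has many states and a discount factor close to one, starts from a particular open set of tables, and uses the factor $\gamma^t$ in the actor update. The proofs of \cref{thm:balanced,thm:slow} also apply without that factor, but we do not know whether the undiscounted actor update can cycle. The behavior of the standard algorithm when the ratio tends to infinity, and convergence rates for the balanced algorithm, are further topics for future work.

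\begin{thebibliography}{99}
\small
\bibitem[Agarwal et~al.(2021)]{agarwal2021} A.~Agarwal, S.~M. Kakade, J.~D. Lee, and G.~Mahajan. On the theory of policy gradient methods: Optimality, approximation, and distribution shift. \emph{Journal of Machine Learning Research}, 22, 2021.
\bibitem[Antrobius and Zhang(2026)]{antrobius2026} D.~Antrobius and S.~Zhang. On the divergence of differential temporal difference learning without local clocks. arXiv:2605.06874, 2026.
\bibitem[Barto et~al.(1983)]{barto1983} A.~G. Barto, R.~S. Sutton, and C.~W. Anderson. Neuronlike adaptive elements that can solve difficult learning control problems. \emph{IEEE Transactions on Systems, Man, and Cybernetics}, 13(5), 1983.
\bibitem[Baudin and Laraki(2022)]{baudin2022} L.~Baudin and R.~Laraki. Fictitious play and best-response dynamics in identical interest and zero-sum stochastic games. In \emph{International Conference on Machine Learning}, 2022.
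\bibitem[Bertsekas and Tsitsiklis(1996)]{bertsekas1996} D.~P. Bertsekas and J.~N. Tsitsiklis. \emph{Neuro-Dynamic Programming}. Athena Scientific, 1996.
\bibitem[Bhatnagar et~al.(2009)]{bhatnagar2009} S.~Bhatnagar, R.~S. Sutton, M.~Ghavamzadeh, and M.~Lee. Natural actor-critic algorithms. \emph{Automatica}, 45(11), 2009.
\bibitem[Bhatnagar et~al.(2023)]{bhatnagar2023} S.~Bhatnagar, V.~S. Borkar, and S.~Guin. Actor-critic or critic-actor? A tale of two time scales. \emph{IEEE Control Systems Letters}, 7, 2023.
\bibitem[Borkar(2008)]{borkar2008} V.~S. Borkar. \emph{Stochastic Approximation: A Dynamical Systems Viewpoint}. Cambridge University Press, 2008.
\bibitem[Chen and Zhao(2023)]{chen2023} X.~Chen and L.~Zhao. Finite-time analysis of single-timescale actor-critic. In \emph{Advances in Neural Information Processing Systems}, 2023.
\bibitem[Chen(2026)]{chen2026} Y.~Chen. Scalar-stepsize nonuniform Monte Carlo optimistic policy iteration: A certified counterexample. arXiv:2606.15978, 2026.
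\bibitem[Hirsch and Smith(2006)]{hirsch2006} M.~W. Hirsch and H.~Smith. Monotone dynamical systems. In \emph{Handbook of Differential Equations: Ordinary Differential Equations}, volume~2. Elsevier, 2006.
\bibitem[Konda and Borkar(1999)]{konda1999} V.~R. Konda and V.~S. Borkar. Actor-critic-type learning algorithms for Markov decision processes. \emph{SIAM Journal on Control and Optimization}, 38(1), 1999.
\bibitem[Konda and Tsitsiklis(2003)]{konda2003} V.~R. Konda and J.~N. Tsitsiklis. On actor-critic algorithms. \emph{SIAM Journal on Control and Optimization}, 42(4), 2003.
\bibitem[Kumar et~al.(2024)]{kumar2024} N.~Kumar, P.~Agrawal, G.~Ramponi, K.~Y. Levy, and S.~Mannor. On the convergence of single-timescale actor-critic. arXiv preprint, 2024.
\bibitem[Lee and He(2019)]{lee2019} D.~Lee and N.~He. A unified switching system perspective and O.D.E. analysis of Q-learning algorithms. arXiv:1912.02270, 2019.
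\bibitem[Liu et~al.(2025)]{liu2025} J.~Liu, W.~Li, and K.~Wei. On the convergence of policy mirror descent with temporal difference evaluation. arXiv preprint, 2025.
\bibitem[Oliviers and Vinnicombe(2026)]{oliviers2026} O.~Oliviers and G.~Vinnicombe. Exploring starts are not enough: Counterexamples and a fix for Monte Carlo exploring starts. arXiv:2606.15247, 2026.
\bibitem[Olshevsky and Gharesifard(2023)]{olshevsky2023} A.~Olshevsky and B.~Gharesifard. A small gain analysis of single timescale actor critic. \emph{SIAM Journal on Control and Optimization}, 61(2), 2023.
\bibitem[Shapley(1964)]{shapley1964} L.~S. Shapley. Some topics in two-person games. In \emph{Advances in Game Theory}. Princeton University Press, 1964.
\bibitem[Sutton and Barto(2018)]{sutton2018} R.~S. Sutton and A.~G. Barto. \emph{Reinforcement Learning: An Introduction}. MIT Press, second edition, 2018.
\bibitem[Tsitsiklis(2002)]{tsitsiklis2002} J.~N. Tsitsiklis. On the convergence of optimistic policy iteration. \emph{Journal of Machine Learning Research}, 3, 2002.
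\bibitem[Tsitsiklis and Van~Roy(1997)]{tsitsiklis1997} J.~N. Tsitsiklis and B.~Van~Roy. An analysis of temporal-difference learning with function approximation. \emph{IEEE Transactions on Automatic Control}, 42(5), 1997.
\bibitem[Wang and Sirignano(2021)]{wang2021} Z.~Wang and J.~Sirignano. Global convergence of the ODE limit for online actor-critic algorithms in reinforcement learning. arXiv preprint, 2021.
\bibitem[Williams and Baird(1993)]{williams1993} R.~J. Williams and L.~C. Baird. Analysis of some incremental variants of policy iteration: First steps toward understanding actor-critic learning systems. Technical Report NU-CCS-93-11, Northeastern University, 1993.
\bibitem[Zhang et~al.(2022)]{zhang2022} S.~Zhang, R.~Tachet~des~Combes, and R.~Laroche. Global optimality and finite sample analysis of softmax off-policy actor critic under state distribution mismatch. \emph{Journal of Machine Learning Research}, 23, 2022.
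\end{thebibliography}

\end{document}
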